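\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\title{A short proof of the linear bound for abelian automorphisms of
varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives a short proof of the following theorem of Xiao \cite{X2},
with an explicit constant.

\begin{theorem}
Let $X$ be a smooth complex projective variety of general type and of
dimension $n\ge1$, with $K_X$ nef. Every finite abelian group $G$ of
automorphisms of $X$ satisfies
\[
 |G|\le C(n)\,K_X^n ,
\]
where $C(n)$ depends only on $n$. One may take
$C(n)=\bigl((n+2)(2n^2+1)+1\bigr)^n$.
\end{theorem}

The case of surfaces is in \cite{X1} and that of threefolds in \cite{Cai};
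Catanese and Schneider \cite{CS} gave a polynomial bound in every dimension.
Xiao's proof compares a sumset estimate for semi-invariant divisors with a
Hilbert function to find a pencil with invariant members, and then proceeds by
induction on $n$. It has recently been made explicit for threefolds
\cite{HL}. Hacon, McKernan and Xu \cite{HMX} proved a linear bound for
arbitrary groups by much deeper methods, with no explicit constant.

As in \cite{X2}, we begin by diagonalising the action of $G$ on a
pluricanonical system. The point is then that the logarithmic differential of
a semi-invariant function is invariant. The coefficients of the linear
relations among these differentials are therefore invariant functions. Taking
a residue shows that $n$ of them are algebraically independent, and B\'ezout's
theorem bounds $|G|$. No induction on the dimension, counting of characters or
lower bound for plurigenera is needed.

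These coefficients are coordinates of the logarithmic Gauss map, studied by
Kapranov \cite{Ka} for hypersurfaces (see \cite{MN} for any codimension).
Lemma~4 below is the analogue for tori of the classical generic finiteness of
the Gauss map of a subvariety of general type of an abelian variety
(\cite{GH}; see also \cite{Ab}). We claim no novelty for its statement, nor
for Lemmas 1 and 2, which are standard; all are proved here. The contribution
of this note is the use of that map to bound $|G|$.

Besides textbook facts, the existence of $C(n)$ uses only Koll\'ar's effective
base point freeness and Kawamata--Viehweg vanishing, both also used in
\cite{X2}. The numerical value given above uses \cite{EKL}.

\section{Preparation for the degree count}

Call a function $f\in\C(X)$ \emph{semi-invariant} under $G$ if
$g^*f\in\C^*f$ for all $g\in G$. Everything rests on the next statement.

\begin{theorem}
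Let $X$ be a smooth complex projective variety of dimension $n\ge1$ with
$\kappa(X)\ge0$. Let $s_0,\dots,s_N$ be non-zero sections of a divisor $L$
such that the functions $f_j=s_j/s_0$ generate the field $\C(X)$. Let $G$ be a
group of birational automorphisms of $X$ under which every $f_j$ is
semi-invariant. Then there are $n$ algebraically independent $G$-invariant
rational functions, each of which is a quotient of two sections of
$K_X+(n+2)L$.
\end{theorem}

To deduce Theorem 1 we need two lemmas in which no group appears.

\begin{lemma}
Let $D$ be a nef divisor on a smooth projective variety $X$ of dimension $n$.
If $u_1,\dots,u_n\in\C(X)$ are algebraically independent and each is a
quotient of two sections of $D$, then
\[
 [\C(X):\C(u_1,\dots,u_n)]\le D^n .
\]
\end{lemma}

\begin{proof}
After blowing up $X$ and pulling back $D$, we may assume that each $u_i$ is a
morphism to $\PP^1$. Its polar divisor $F_i$ is nef, and $D-F_i$ is linearly
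equivalent to an effective divisor. The degree of the field extension is the
degree of $(u_1,\dots,u_n)\colon X\to(\PP^1)^n$, which is $F_1\cdots F_n$. A
product of $n-1$ nef divisors is non-negative on effective divisors, so
\[
 F_1\cdots F_n\le F_1\cdots F_{n-1}D\le\dots\le D^n . \qedhere
\]
\end{proof}

\begin{lemma}
There is an integer $m\ge1$, depending only on $n$, such that $|mK_X|$ maps
$X$ birationally onto its image for every $X$ as in Theorem 1.
\end{lemma}

\begin{proof}
By Koll\'ar's theorem \cite[Theorem 1.1]{Ko}, if $K_X$ is nef and big then
$|rK_X|$ is free for $r=2(n+2)\,(n+2)!$. Put $B=rK_X$. The morphism $\Phi_B$
is generically finite onto its image, so $n$ general members of $|B|$ meet in
a finite reduced scheme $Z$, made up of general fibres of $\Phi_B$. The Koszul
resolution of $\mathcal I_Z(2K_X+nB)$ has as its terms direct sums of the
sheaves $\OO_X(2K_X+jB)$, $0\le j<n$. These have no higher cohomology, by
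Kawamata--Viehweg vanishing. Hence $H^1(\mathcal I_Z(2K_X+nB))=0$, and
$|2K_X+nB|$ separates the points of a general fibre of $\Phi_B$. It follows
that $|2K_X+(n+1)B|$ is birational, and we can take $m=(n+1)r+2$.
\end{proof}

A smaller value is available. By \cite[Corollary 3]{EKL}, if $A$ is nef and
big on a smooth projective variety of dimension $n\ge2$, then $|K_X+kA|$ is
birational for $k\ge2n^2$. So $m=2n^2+1$ works in Lemma 2. This is also true
for $n=1$, since $3K_X$ is then very ample.

\begin{proof}[Proof of Theorem 1]
Let $m$ be as in Lemma 2 and put $L=mK_X$. The finite abelian group $G$ acts
linearly on $H^0(X,L)$, so this space has a basis $s_0,\dots,s_N$ of common
eigenvectors. The functions $s_j/s_0$ are semi-invariant and generate $\C(X)$.
Let $u_1,\dots,u_n\in\C(X)^G$ be given by Theorem 2. Applying Lemma 1 to the
nef divisor $D=((n+2)m+1)K_X$, we get
\[
 |G|=[\C(X):\C(X)^G]\le[\C(X):\C(u_1,\dots,u_n)]
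 \le\bigl((n+2)m+1\bigr)^nK_X^n . \qedhere
\]
\end{proof}

\section{Proof of Theorem 2}

Number the $f_j$ so that $f_1,\dots,f_n$ is a transcendence basis of $\C(X)$.
Then $df_1/f_1,\dots,df_n/f_n$ is a basis over $\C(X)$ of the rational
$1$-forms, so there are unique $a_{ij}\in\C(X)$ with
\begin{equation}
 \frac{df_j}{f_j}=\sum_{i=1}^n a_{ij}\,\frac{df_i}{f_i},
 \qquad j=1,\dots,N.
\end{equation}
As $f_j$ is semi-invariant, the form $df_j/f_j$ is $G$-invariant. By
uniqueness, \emph{all the $a_{ij}$ are $G$-invariant}. We shall find the
required functions among them.

\begin{lemma}
Each $a_{ij}$ is a quotient of two sections of $K_X+(n+2)L$.
\end{lemma}

\begin{proof}
In a local trivialisation of $L$ we have $df_j=ds_j/s_0-s_j\,ds_0/s_0^2$.
Since $ds_0\wedge ds_0=0$, every expression
$s_0^{n+1}df_{j_1}\wedge\dots\wedge df_{j_n}$ is a regular section of
$K_X+(n+1)L$. Let
\[
 J=s_0^{n+1}df_1\wedge\dots\wedge df_n\ne0,
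\]
and let $J_{ij}$ be obtained from $J$ by replacing $df_i$ with $df_j$. By (1),
$J_{ij}=a_{ij}(f_j/f_i)J$. Thus $a_{ij}=(s_iJ_{ij})/(s_jJ)$.
\end{proof}

\begin{lemma}
The $a_{ij}$ generate a field of transcendence degree $n$ over $\C$.
\end{lemma}

\begin{proof}
Suppose not. Choose a dense open set $U\subset X$ on which all the $a_{ij}$
are regular and on which $f=(f_1,\dots,f_N)$ is an embedding into $(\C^*)^N$.
The image of $(a_{ij})\colon U\to\C^{nN}$ has dimension less than $n$. So
through each $x\in U$ there passes an irreducible curve $\Gamma\subset U$ on
which every $a_{ij}$ is constant.

Some $f_j$ is non-constant on $\Gamma$, and therefore vanishes at a point $p$
of the smooth projective model of $\Gamma$. The vector $w=(w_1,\dots,w_N)$
with $w_j=\operatorname{ord}_p(f_j|_\Gamma)$ thus lies in
$\Z^N\setminus\{0\}$. Restricting (1) to $\Gamma$ and taking residues at $p$
gives
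\begin{equation}
 w_j=\sum_{i=1}^n a_{ij}(x)\,w_i,\qquad j=1,\dots,N.
\end{equation}
For fixed $w$, condition (2) on $x$ defines a closed subset of $U$. Since $U$
is not a countable union of proper closed subsets, a single
$w\in\Z^N\setminus\{0\}$ satisfies (2) for all $x\in U$.

Let $\xi$ be the $\C$-derivation of $\C(X)$ with $\xi f_i=w_if_i$ for
$i\le n$. By (1) and (2), $\xi f_j=w_jf_j$ for all $j\le N$. Give the
coordinate $y_j$ of $\C^N$ the weight $w_j$. If a polynomial $P$ has weighted
homogeneous parts $P_k$, then $\xi(P_k(f))=kP_k(f)$. Eigenvectors for distinct
eigenvalues are linearly independent, so $P(f)=0$ implies $P_k(f)=0$ for all
$k$. Therefore the closure $Y$ of $f(U)$ in $\C^N$ is stable under the action
of $\C^*$ given by
\[
 t\cdot(y_1,\dots,y_N)=(t^{w_1}y_1,\dots,t^{w_N}y_N).
\]
As $w\ne0$, the orbit of each point of $f(U)$ is a rational curve. Hence $Y$
is uniruled. But $Y$ is birational to $X$, and a variety with $\kappa\ge0$ is
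not uniruled.
\end{proof}

By Lemma 4, some $n$ of the invariant functions $a_{ij}$ are algebraically
independent, and by Lemma 3 they have the required form. This proves
Theorem~2, and with it Theorem 1. \qed

\begin{remark}
The auxiliary bound \cite[Theorem 2]{X2} also follows, in an explicit form.
Let $Y\subset\PP^N$ be a non-degenerate irreducible variety of dimension
$n\ge1$ and degree $d$ with $\kappa(Y)\ge0$, so that $N>n$. Let
$G\subset\mathrm{GL}_{N+1}(\C)$ be a finite abelian group which preserves $Y$
and acts faithfully on it. Then
\[
 |G|\le\Bigl(3+\frac d{N-n}\Bigr)^n d
 \le\Bigl(3+(n+2)\frac d{N+1}\Bigr)^n d .
\]
Indeed, diagonalise $G$ and apply Theorem 2 to a resolution $X$ of $Y$, with
$L$ the pull-back of a hyperplane. Put $D=K_X+(n+2)L$, and pull $D$ and $L$
back to a blow-up on which the moving part $M$ of $|D|$ is free. Lemma 1 gives
$|G|\le M^n$. The Hodge inequality for nef divisors
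\cite[Theorem 1.6.1]{La} and adjunction give
\[
 M^nd^{\,n-1}\le(M\cdot L^{n-1})^n\le(D\cdot L^{n-1})^n=(2g-2+3d)^n,
\]
where $g$ is the geometric genus of a general curve section of $Y$. This curve
has degree $d$ and spans a $\PP^{N-n+1}$, so Castelnuovo's bound yields
$2g\le d^2/(N-n)$. The first inequality follows, and the second holds because
$N\ge n+1$.
\end{remark}

\end{document}
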